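\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Fluctuation-Dissipation Relation for Multiplicative Noise of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A linear Langevin equation with damping $\gamma$ and multiplicative noise of strength $D$ has infinite variance for $D\ge\gamma/2$. We prove a fluctuation-dissipation relation, valid for every $D$, for the correlation measured on one long trajectory. It takes the ordinary form if and only if $D\le\gamma/2$. For stronger noise the correlation follows a fractional moment of the response, and its decay rate freezes at $\gamma/2$. The law of its amplitude, its mean, the mean power spectrum and the distribution of the Einstein ratio are obtained exactly.\\
\\
keywords\\
fluctuation-dissipation relation, multiplicative noise, infinite variance, freezing, Einstein relation.
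\end{abstract}

\section{Introduction and the model}
The fluctuation-dissipation relation allows the response of a system to be read from its spontaneous fluctuations. Sakaguchi showed that it survives in a linear Langevin equation with multiplicative noise, as long as the variance is finite.~\cite{rf:1} Two lines of work reach beyond this restriction. First, the response can be written as a correlation with a conjugate variable built from the stationary density.~\cite{rf:2,rf:3,rf:4} This does not determine the autocorrelation or the spectrum of the signal itself. Second, for closely related multiplicative processes, Davis and Mikosch~\cite{rf:5} and Fasen~\cite{rf:6} proved that the time-averaged autocorrelation converges to a ratio of stable random variables. These limits, like the recent moment formulas for self-normalized sums,~\cite{rf:7} are expressed through random clusters of large values. To our knowledge, the limiting autocorrelation has not been evaluated or related to the response. We do both here.

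We consider the stationary solution of the Stratonovich equation
\begin{equation}\label{model}
\frac{dy}{dt}=(-\gamma+\xi(t))y+\eta(t).
\end{equation}
Here $\xi$ and $\eta$ are independent Gaussian white noises with correlations $2D\delta(t-t')$ and $2T\delta(t-t')$, and $\gamma,D,T>0$. We put
\[\nu=\frac{\gamma}{2D},\qquad m=\min(1,\nu).\]
The stationary density is proportional to $(T+Dy^2)^{-\nu-1/2}$, so the variance is finite only for $\nu>1$. For a given realization of the noise, the response to a unit kick at time zero and its moments are
\begin{equation}\label{resp}
r(t)=\exp\Big(-\gamma t+\int_0^t\xi(s)ds\Big),\qquad \langle r(t)^z\rangle=e^{(Dz^2-\gamma z)t}.
\end{equation}
The usual response function is $R(t)=\langle r(t)\rangle$, and the admittance for $D<\gamma$ is $\chi(\omega)=(\gamma-D+i\omega)^{-1}$. The relation of Ref.~\cite{rf:1} is equivalent to $\langle y(0)y(t)\rangle/\langle y^2\rangle=R(t)$ for $\nu>1$.

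The correlation measured on a record of length $L$,
\begin{equation}\label{cL}
c_L(t)=\frac{\int_0^{L-t}y(s)y(s+t)ds}{\int_0^Ly(s)^2ds},
\end{equation}
is defined for every $D$. We will see that it converges in law to a positive limit $c(t)$ as $L\to\infty$. Our main result is that the typical value $c_{\rm typ}(t)=\exp\langle\ln c(t)\rangle$ satisfies
\begin{equation}\label{main}
c_{\rm typ}(t)=A(t)\,\langle r(t)^m\rangle^{1/m},\qquad 2^{1-1/m}\le A(t)\le1,
\end{equation}
for all $D$ and all $t\ge0$. The factor $A(t)$ is nonincreasing, with $A(0)=1$ and $A(\infty)=2^{1-1/m}$, so neither bound can be improved. For $m=1$, Eq.~\eqref{main} is the ordinary relation.

For $\nu<1$ the law of $c$ is universal. Our proof covers every It\^o equation
\begin{equation}\label{gen}
dy=b(y)dt+\sqrt{2a(y)}\,dW,\qquad \frac{a(y)}{y^2}\to D,\quad \frac{b(y)}{y}\to D-\gamma\quad(|y|\to\infty),
\end{equation}
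with locally Lipschitz coefficients and $a>0$, where $W$ is a standard Brownian motion. Equation~\eqref{model} is the case $a=T+Dy^2$, $b=(D-\gamma)y$. In the derivations we choose the unit of time so that $D=1$ and $\gamma=2\nu$. We restore $D$ in the results.

\section{Time-averaged correlation and bursts}
We need the limit of $c_L$ in a form suited to calculation. We obtain it from Feller's representation of a diffusion, following its use for additive functionals in Refs.~\cite{rf:8,rf:9}. Standard facts about local times and excursions are taken from Ref.~\cite{rf:10}, and those about regular variation from Ref.~\cite{rf:11}.

Let $\sigma(y)=\int_0^y\exp(-\int_0^zb/a)dz$ be the scale function of Eq.~\eqref{gen}. Since $y\sigma''/\sigma'\to2\nu-1$, it maps the real line onto itself and $y\sigma'/\sigma\to2\nu$. Its inverse $\phi$ is therefore regularly varying with index $1/(2\nu)$ at $\pm\infty$. Let $\rho(x)$ be the value of $1/(2a\sigma'^2)$ at $y=\phi(x)$. Then $x^2\rho(x)\to1/(8\nu^2)$, so $\rho$ is integrable and the process is ergodic.

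For each $L$, the process started from zero can be built from a standard Brownian motion $B$ as
\begin{equation}\label{feller}
y(t_L(u))=\phi(LB_u),\qquad t_L(u)=\int_0^u\rho_L(B_v)dv,\qquad \rho_L(x)=L^2\rho(Lx).
\end{equation}
If $\ell_u^x$ is the local time of $B$, then almost surely
\[t_L(u)/L=\int\rho(x)\ell_u^{x/L}dx\to\ell_u^0\int\rho(x)dx .\]
The end $u_L$ of the record, defined by $t_L(u_L)=L$, thus converges to the almost surely unique time $u_*$ at which $\ell^0_u=1/\int\rho$. This time is a zero of $B$.

We first treat Eq.~\eqref{model} with $\nu\ge1$. For $\nu>1$, the ergodic theorem gives $c_L(t)\to R(t)$. For $\nu=1$, we solve the linear It\^o equation between $s$ and $s+t$ and exchange the integrals:
\[\int_0^Ly(s)\{y(s+t)-R(t)y(s)\}ds=\int_0^{L+t}k(u)\sqrt{2a(y(u))}\,dW_u,\]
where $k(u)=\int_{\max(0,u-t)}^{\min(u,L)}R(s+t-u)y(s)ds$. Since $R\le1$ and $y^2\le a$, the Schwarz and Young inequalities bound the quadratic variation by $2t^2\int_0^{L+t}a^2du$. For $\nu=1$ we have $\rho\propto a^{-2}$, so Eq.~\eqref{feller} gives $\int_0^La^2dt\propto L^2u_L$. The finite time which the stationary process needs to reach zero does not change this order. The stochastic integral is therefore $O(L)$ in probability. The part $L-t<s<L$ of the left side is $O(1)$ in probability by stationarity, while $L^{-1}\int_0^Ly^2ds\to\infty$ by the ergodic theorem. Hence, in probability,
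\begin{equation}\label{weak}
c_L(t)\to R(t)\qquad\mbox{for }D\le\gamma/2 .
\end{equation}
This proves Eq.~\eqref{main} for $m=1$. From now on $0<\nu<1$, unless stated otherwise.

Given an excursion $E(u)$ of $|B|$ from zero, let $Q$ be the function $E^{1/(2\nu)}$ read in the time $ds=du/(8\nu^2E^2)$, with $s=0$ at its maximum. We call $Q$ a burst. Let $n$ be the measure on bursts induced by It\^o's excursion measure, normalized so that the excursions higher than $x$ have mass $1/x$. We write $n[\,\cdot\,]$ for its integral. In the new time $dE=\sqrt8\,\nu E\,dW$. The Markov, reversal and scaling properties of Brownian excursions then give the following.
\begin{itemize}
\item[(i)] The bursts that reach a level $\epsilon$ have mass $\epsilon^{-2\nu}$. After the first passage at $\epsilon$ they evolve, independently of their past, as $\epsilon e^{X_s}$ with $X_s=\sqrt2\,W_s-2\nu s$. The process $e^{X}$ has the law of $r$.
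\item[(ii)] The measure $n$ is invariant under time reversal, and its image under $Q\to\lambda Q$ is $\lambda^{2\nu}n$.
\end{itemize}
In particular, a burst is defined on the whole time axis and $|s|^{-1}\ln Q(s)\to-2\nu$ at both ends. We put
\[V=\int Q(s)^2ds,\qquad C(t)=\int Q(s)Q(s+t)ds,\qquad U=\int Q(s)ds .\]

We now show that a long record decomposes into bursts. For a square-integrable $g$, let $c[g](t)=\int g(s)g(s+t)ds/\|g\|^2$. The Schwarz inequality gives
\begin{equation}\label{lip}
\sup_t|c[g_1](t)-c[g_2](t)|\le4\|g_1-g_2\|/\|g_1\| .
\end{equation}
Since $\int_0^Ly^2ds\to\infty$, the part of the record before its first zero may be deleted. By the strong Markov property we may then use Eq.~\eqref{feller}.

Divide the record by $N_L=\max|\phi(\pm L)|$, and put $\phi_L(x)=\phi(Lx)/N_L$. Every sequence $L\to\infty$ has a subsequence along which, locally uniformly in $x>0$,
\[\phi_L(\pm x)\to\pm\beta_\pm x^{1/(2\nu)},\qquad \rho_L(\pm x)\to\frac1{8\nu^2x^2},\]
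with constants satisfying $\max\beta_\pm=1$. Multiply the record by a continuous function of $B$ with values in $[0,1]$, equal to 0 for $|B|\le\delta/2$ and to 1 for $|B|\ge\delta$. The function $\phi^2\rho$ is regularly varying with index $1/\nu-2>-1$. By Karamata's theorem, the squared norm of the removed part is asymptotically at most
\[\limsup_{L\to\infty}\int_{-\delta}^{\delta}\phi_L(x)^2\rho_L(x)\,\ell^x_{u_L}dx\le{\rm const}\times\delta^{1/\nu-1}\sup_x\ell^x_{u_*+1}.\]
The same bound holds for the limiting bursts, and it vanishes as $\delta\to0$.

For large $L$, what remains consists of one piece for each of the finitely many excursions before $u_*$ that exceed $\delta/2$. Between the first and last visits of such an excursion to $\delta/2$, the path $B$ stays away from zero. The amplitude and the clock converge uniformly there, so each piece converges, after a shift of time, to a cut-off burst multiplied by $\pm\beta_\pm$. The time between different pieces tends to infinity by Fatou's lemma, because $\int du/E^2$ diverges at the ends of an excursion. Different pieces therefore do not contribute to the correlation at bounded lags.

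We now let $\delta\to0$ and use Eq.~\eqref{lip}. The positive and negative excursions before $u_*$ form independent Poisson processes. The signs cancel in the correlation. By (ii), the factors $\beta_\pm$ only change the total intensity, which amounts to a common rescaling of all bursts and also cancels. Every subsequence thus gives the same limit in law, uniformly on bounded ranges of $t$:
\begin{equation}\label{limit}
c_L(t)\to c(t)=\frac{\sum_iC_i(t)}{\sum_iV_i},
\end{equation}
where the sums run over a Poisson process of bursts with intensity $n$.

The estimate above shows that $\sum_iV_i<\infty$, so $\kappa=n[1-e^{-V}]$ is finite. By (ii), $n$ is the product of $\kappa\nu V^{-1-\nu}dV/\Gamma(1-\nu)$ and a probability law for the shape $Q/\sqrt V$. We denote the average over shapes by $\langle\cdot\rangle_*$. Let $H\ge0$ be a functional with $H(\lambda Q)=\lambda^2H(Q)$. The exponential formula for Poisson processes gives
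\begin{equation}\label{stable}
\big\langle e^{-\lambda\sum_iH_i}\big\rangle=\exp\big(-\lambda^\nu n[1-e^{-H}]\big),\qquad n[1-e^{-H}]=\kappa\langle(H/V)^\nu\rangle_* .
\end{equation}
When the last quantity is finite and positive, $\sum_iH_i$ has the same one-sided stable law as $\sum_iV_i$, up to a scale factor. Also, the shapes are independent of the weights $V_i/\sum_jV_j$. These two facts give
\begin{align}
\Big\langle\ln\frac{\sum_iH_i}{\sum_iV_i}\Big\rangle&=\frac1\nu\ln\frac{n[1-e^{-H}]}{\kappa},\label{log}\\
\Big\langle\frac{\sum_iH_i}{\sum_iV_i}\Big\rangle&=\langle H/V\rangle_*=\frac{n[He^{-V}]}{n[Ve^{-V}]}.\label{mean}
\end{align}
This structure is familiar from Refs.~\cite{rf:5,rf:6,rf:7} and from Poisson--Dirichlet averages.~\cite{rf:12} The new step is the evaluation of the right-hand sides.

The limit $c(t)$ is random for every $t>0$. It is a weighted average of independent copies of $C(t)/V$, so it suffices to see that this ratio is not constant. The ratio is strictly less than 1. By (i), a set of bursts of positive measure stays arbitrarily close to 1 for an arbitrarily long time, while the rest of $V$ remains below a fixed bound. On such sets the ratio is arbitrarily close to 1. The range of $D$ in Eq.~\eqref{weak} is therefore exact.

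\section{Typical correlation and the fractional response}
By Eq.~\eqref{log}, $c_{\rm typ}(t)^\nu=n[1-e^{-C(t)}]/\kappa$. We start from the identity
\[1-e^{-C(t)}=\int_{-\infty}^\infty Q(s)Q(s+t)\exp\Big(-\int_s^\infty Q(u)Q(u+t)du\Big)ds ,\]
whose integrand depends only on the path after time $s$. The mean time spent by $\epsilon e^{X}$ in $dq$ is $\min\{1,(\epsilon/q)^{2\nu}\}dq/(2\nu q)$. After multiplication by $\epsilon^{-2\nu}$, this increases to $q^{-1-2\nu}dq/(2\nu)$ as $\epsilon\to0$. Put
\[Y_s=X_s+X_{s+t}-X_t,\qquad J_M=\int_0^Me^{Y_s}ds,\qquad J=J_\infty .\]
Property (i) and the Markov property give
\begin{align*}
n[1-e^{-C(t)}]&=\frac1{2\nu}\int_0^\infty q^{1-2\nu}\big\langle e^{X_t}\exp(-q^2e^{X_t}J)\big\rangle dq\\
&=\frac{\Gamma(1-\nu)}{4\nu}\big\langle e^{\nu X_t}J^{\nu-1}\big\rangle .
\end{align*}
This is an analogue of Goldie's formula for a tail constant.~\cite{rf:13}

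The weight $e^{\nu X_t}/\langle r(t)^\nu\rangle$ removes the drift of $X$ on $[0,t]$. We denote the weighted average by $\langle\cdot\rangle^{(t)}$. Under it,
\begin{equation}\label{Y}
Y_s=G_s-\frac\nu2v_t(s),\qquad G_s=\sqrt2\,(W_s+W_{s+t}-W_t),
\end{equation}
with a standard Brownian motion $W$ and
\[v_t(s)=4s+4\max(s-t,0).\]
The Gaussian process $G$ has stationary increments, and its variance is exactly $v_t(s)$. Since $C(0)=V$, we obtain the equality in Eq.~\eqref{main} with
\begin{equation}\label{A}
A(t)=\big\{\Pi(t)/\Pi(0)\big\}^{1/\nu},\qquad \Pi(t)=\langle J^{\nu-1}\rangle^{(t)} .
\end{equation}
These averages are finite, because Jensen's inequality gives the log-normal bound
\begin{equation}\label{jensen}
J^{\nu-1}\le J_M^{\nu-1}\le M^{\nu-1}\exp\Big(\frac{\nu-1}{M}\int_0^MY_sds\Big).
\end{equation}

To prove that $A$ is nonincreasing, we write $\Pi$ as a growth rate. The change of measure used for this is borrowed from the theory of Pickands constants.~\cite{rf:14} Differentiating $(\int_s^Me^{Y_u}du)^\nu$ with respect to $s$ gives
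\[J_M^\nu=\nu\int_0^Me^{\nu Y_s}\Big(\int_0^{M-s}e^{Y_{s+u}-Y_s}du\Big)^{\nu-1}ds .\]
By Eq.~\eqref{Y}, the factor $e^{\nu Y_s}$ has mean 1. Used as a weight, it shifts the mean of $Y_{s+u}-Y_s$ by $\frac\nu2\{v_t(s+u)-v_t(s)-v_t(u)\}$, so that this process has the original law of $Y_u$. Hence $\langle J_M^\nu\rangle^{(t)}=\nu\int_0^M\langle J_u^{\nu-1}\rangle^{(t)}du$, and
\begin{equation}\label{pick}
\nu\,\Pi(t)=\lim_{M\to\infty}M^{-1}\langle J_M^\nu\rangle^{(t)} .
\end{equation}

We compare two lags $t'<t$ by Gaussian interpolation, as in Kahane's inequality.~\cite{rf:15} Take independent processes $G$ and $G'$ for the lags $t$ and $t'$. Put $G^\theta=\sqrt{1-\theta}\,G+\sqrt\theta\,G'$ and $Y^\theta=G^\theta-\frac\nu2\langle(G^\theta)^2\rangle$. For finitely many times $s_j$, let
\[\Lambda=\Big(\sum_je^{Y^\theta_{s_j}}\Big)^\nu,\qquad p_j=e^{Y^\theta_{s_j}}\Big/\sum_ke^{Y^\theta_{s_k}} .\]
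The first and second derivatives of $\Lambda$ with respect to the $Y^\theta_{s_j}$ are $\nu\Lambda p_j$ and $\nu\Lambda\{p_j\delta_{jk}-(1-\nu)p_jp_k\}$. Gaussian integration by parts then gives
\[\frac{d\langle\Lambda\rangle}{d\theta}=\frac{\nu(1-\nu)}4\sum_{j,k}\langle\Lambda p_jp_k\rangle\,(v_{t'}-v_t)(|s_j-s_k|)\ge0 .\]
The Riemann sums for $J_M$ converge and have bounded means, so their $\nu$th powers are uniformly integrable. Thus $\langle J_M^\nu\rangle^{(t)}\le\langle J_M^\nu\rangle^{(t')}$, and Eq.~\eqref{pick} gives $A(t)\le A(t')$.

It remains to find $A(\infty)$. For $s\le t$, the two Brownian motions $W_s$ and $W_{s+t}-W_t$ in Eq.~\eqref{Y} are independent. On this interval $Y_s$ has the law of $2X_{s/2}$, so $J_t$ has the law of $2\int_0^{t/2}e^{2X_s}ds$. By the Schwarz inequality, $J-J_t$ is at most the geometric mean of two variables distributed as $\int_t^\infty e^{2\sqrt2W_s-2\nu s}ds$. It therefore tends to zero in probability. Consequently $J$ converges in law to $2\int_0^\infty e^{2X_s}ds$, which is twice its value at lag zero. For $M=1$, the law of the bound \eqref{jensen} does not depend on $t\ge1$, so the averages converge as well. We find
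\[\Pi(\infty)=2^{\nu-1}\Pi(0),\qquad A(\infty)=2^{1-1/\nu}.\]
This completes the proof of Eq.~\eqref{main}.

Equation~\eqref{resp} gives $\langle r(t)^\nu\rangle^{1/\nu}=e^{-\gamma t/2}$. For every $D$ we therefore have
\begin{equation}\label{rate}
-\lim_{t\to\infty}t^{-1}\ln c_{\rm typ}(t)=\max(\gamma-D,\ \gamma/2).
\end{equation}
The measured decay rate decreases with the noise up to $D=\gamma/2$ and then stays constant, much as the free energy of the random energy model freezes.~\cite{rf:16} It remains $\gamma/2$ even for $D>\gamma$, where the mean response grows exponentially.

This rate also holds for individual realizations of $c$. By Eq.~\eqref{stable}, $c(t)/c_{\rm typ}(t)$ is the ratio of $\sum_iC_i(t)/c_{\rm typ}(t)$ and $\sum_iV_i$, each of which has a stable law independent of $t$. The logarithm of such a variable has exponential tails. By the Borel--Cantelli lemma, $\ln c(t)=-\gamma t/2+O(\ln t)$ almost surely along any given sequence of equally spaced lags.

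We can also find the law of the amplitude. Put $\zeta_t=C(t)/(Vc_{\rm typ}(t))$, so that $\langle\zeta_t^\nu\rangle_*=1$. Each burst is bounded by a constant times $e^{-3\nu|s|/2}$, and hence $C(t)=O(te^{-3\nu t/2})$. Since $c_{\rm typ}(t)\ge2^{1-1/\nu}e^{-\nu t}$, we have $\zeta_t\to0$ almost surely. For $\lambda,\lambda'>0$, the difference $(\lambda+\lambda'\zeta_t)^\nu-(\lambda'\zeta_t)^\nu$ lies between 0 and $\lambda^\nu$. Bounded convergence gives
\[\langle(\lambda+\lambda'\zeta_t)^\nu\rangle_*\to\lambda^\nu+\lambda'^{\,\nu}.\]
By Eq.~\eqref{stable}, the two stable variables become independent as $t\to\infty$. The ratio $Z$ of two independent copies of a one-sided stable variable has Lamperti's density,~\cite{rf:17} also known from weak ergodicity breaking.~\cite{rf:18} Thus, in law,
\begin{equation}\label{amp}
e^{\gamma t/2}c(t)\to2^{1-1/\nu}Z,\qquad P_Z(z)=\frac{\sin\pi\nu}{\pi}\,\frac{z^{\nu-1}}{1+2z^\nu\cos\pi\nu+z^{2\nu}} .
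\end{equation}

\section{Mean correlation and the power spectrum}
The variable $Z$ has infinite mean, so the average of $c(t)$ over many records needs a separate calculation. We use Liouville quantum mechanics, which has been applied to normalized exponentials of Brownian motion in disordered systems.~\cite{rf:19,rf:20,rf:21}

Let $\langle\cdot\rangle_q$ be the average of a functional evaluated on the path $qe^{X_s}$, $s\ge0$. By (i),
\begin{equation}\label{eps}
n[H]=\lim_{\epsilon\to0}\epsilon^{-2\nu}\langle H\rangle_\epsilon
\end{equation}
for $H=1-e^{-V}$ and $H=C(t)e^{-V}$. Indeed, their values on any final part of a burst are dominated by $\min(1,V)$ of the whole burst, which is integrable.

The generator of the path is $\mathcal L=(q\partial_q)^2-2\nu q\partial_q$. The function $h(q)=\langle e^{-V}\rangle_q$ is the bounded solution of $\mathcal Lh=q^2h$ with $h(0)=1$. In terms of the modified Bessel function, $h(q)=2^{1-\nu}q^\nu K_\nu(q)/\Gamma(\nu)$. Its expansion at small $q$ gives
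\begin{equation}\label{kappa}
\kappa=\frac{\Gamma(1-\nu)}{4^\nu\,\Gamma(1+\nu)} .
\end{equation}
Evolution with the weight $\exp(-\int Q^2ds)$ is given by the semigroup $q^\nu e^{-t\mathcal H}q^{-\nu}$, where
\[\mathcal H=-(q\partial_q)^2+q^2+\nu^2\]
acts on $L^2(dq/q)$. Put $f(q)=qK_\nu(q)$, which belongs to this space because $\nu<1$. The Markov property at the times $s$ and $s+t$, followed by integration over $s$, gives
\[\langle C(t)e^{-V}\rangle_\epsilon=\frac{2^{1-\nu}}{\Gamma(\nu)}\,\epsilon^\nu\big(\mathcal H^{-1}q\,e^{-t\mathcal H}f\big)(\epsilon).\]
The kernel of $\mathcal H^{-1}$ is $I_\nu(\min(\epsilon,q))K_\nu(\max(\epsilon,q))$. It is at most $I_\nu(\epsilon)K_\nu(q)$, with equality for $q\ge\epsilon$, and $\epsilon^{-\nu}I_\nu(\epsilon)$ tends to a positive constant. Dominated convergence and Eqs.~\eqref{mean} and \eqref{eps} yield
\[\langle c(t)\rangle=(f,e^{-t\mathcal H}f)/(f,f),\]
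where the parentheses denote the scalar product of $L^2(dq/q)$.

The Kontorovich--Lebedev transform diagonalizes $\mathcal H$. The eigenfunctions are $K_{ik}(q)$ with $k>0$, the eigenvalues are $k^2+\nu^2$, and the spectral measure is $2\pi^{-2}k\sinh(\pi k)dk$. The integrals we need are~\cite{rf:22}
\[\int_0^\infty K_\nu(q)K_{ik}(q)dq=\frac{\pi^2}{2(\cosh\pi k+\cos\pi\nu)},\qquad (f,f)=\frac{\pi\nu}{2\sin\pi\nu}.\]
We obtain
\begin{equation}\label{meanc}
\begin{split}
\langle c(t)\rangle&=\int_0^\infty w(k)\,e^{-D(k^2+\nu^2)t}dk,\\
w(k)&=\frac{\pi\sin\pi\nu}{\nu}\,\frac{k\sinh\pi k}{(\cosh\pi k+\cos\pi\nu)^2}.
\end{split}
\end{equation}
Since $|c_L|\le1$, this is also the limit of $\langle c_L(t)\rangle$.

To express this result through the response, we use the transform~\cite{rf:22}
\[\int_0^\infty\frac{\sin\pi\nu\,\cos kx}{\cosh\pi k+\cos\pi\nu}\,dk=\frac{\sinh\nu x}{\sinh x}.\]
An integration by parts turns it into
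\begin{equation}\label{cos}
\int_0^\infty w(k)\cos kx\,dk=\frac d{dx}\,\frac{x\sinh\nu x}{\nu\sinh x}.
\end{equation}
By Eq.~\eqref{resp}, the exponential in Eq.~\eqref{meanc} equals $\langle r(t)^\nu\cos(k\ln r(t))\rangle$. Together with Eq.~\eqref{weak}, this gives a second fluctuation-dissipation relation valid for every $D$:
\begin{equation}\label{fdr2}
\langle c(t)\rangle=\langle\Phi_m(r(t))\rangle,\qquad \Phi_m(e^x)=e^{mx}\frac d{dx}\,\frac{x\sinh mx}{m\sinh x}.
\end{equation}
The function $\Phi_m$ does not depend on time, and $\Phi_1(r)=r$.

The expansion of Eq.~\eqref{cos} at $x=0$ shows that $w$ is a probability density with second moment $1-\nu^2$. The initial decay rate of $\langle c(t)\rangle$ is therefore $D$. Equation~\eqref{meanc} and Jensen's inequality give
\[e^{-Dt}<\langle c(t)\rangle<e^{-\gamma^2t/(4D)}<R(t)\qquad(t>0,\ D>\gamma/2),\]
so the ordinary relation fails on average at every positive lag. Since $w(k)\propto k^2$ at small $k$, the mean decays as $t^{-3/2}e^{-\gamma^2t/(4D)}$, more slowly than the typical value.

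For the spectrum, put $\mu=\sqrt{\nu^2+i\omega/D}$ with ${\rm Re}\,\mu>0$. We insert $(k^2+\mu^2)^{-1}=\mu^{-1}\int_0^\infty e^{-\mu x}\cos kx\,dx$ into the Laplace transform of Eq.~\eqref{meanc}, use Eq.~\eqref{cos}, and integrate by parts. Expanding $1/\sinh x$ in exponentials, we find
\begin{align}
\int_0^\infty e^{-i\omega t}\langle c(t)\rangle dt&=\frac1{\nu D}\int_0^\infty xe^{-\mu x}\frac{\sinh\nu x}{\sinh x}dx\nonumber\\
&=\frac1{2\gamma}\Big\{\psi'\Big(\frac{1+\mu-\nu}2\Big)-\psi'\Big(\frac{1+\mu+\nu}2\Big)\Big\},\label{spec}
\end{align}
where $\psi'(z)=\sum_{j\ge0}(z+j)^{-2}$ is the trigamma function. At $\nu=1$ the right side reduces to $\chi(\omega)$. The normalized periodogram $|\int_0^Lye^{-i\omega s}ds|^2/\int_0^Ly^2ds$ is the Fourier transform of $c_L(|t|)$. By L\'evy's continuity theorem, its mean converges, as a measure in $\omega$, to twice the real part of Eq.~\eqref{spec}.

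\section{Brownian motion and the Einstein ratio}
Let $y$ be the velocity of a particle with position $x(t)$. Reference~\cite{rf:1} argued that the particle performs a L\'evy flight for $D>\gamma/2$, and stable limit theorems of this kind have since been proved.~\cite{rf:9} The ensemble diffusion constant and the kinetic temperature are then both infinite. A finite record nevertheless gives finite estimates of them,
\[\mathcal D_L(\Delta)=\frac1{2\Delta L}\int_0^{L-\Delta}\{x(s+\Delta)-x(s)\}^2ds,\qquad T_L=\frac1L\int_0^Ly^2ds .\]
The Einstein relation would equate their ratio with the mobility $\chi(0)$.

Expanding the square shows that this ratio equals $\int_0^\Delta(1-t/\Delta)c_L(t)dt$, apart from two boundary terms divided by $\int_0^Ly^2ds$. The boundary terms are $O(1)$ in probability by stationarity. If $L\to\infty$ and then $\Delta\to\infty$, the ratio therefore converges in law to $\tau=\int_0^\infty c(t)dt$. For $D\le\gamma/2$, Eq.~\eqref{weak} gives $\tau=\chi(0)$. For $D>\gamma/2$, Eq.~\eqref{limit} gives $\tau=\sum_iU_i^2/(2\sum_iV_i)$. We apply Eq.~\eqref{log} to $H=V+zU^2/2$ with $z>0$:
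\begin{equation}\label{logtau}
\langle\ln(1+z\tau)\rangle=\frac1\nu\ln F(z),\qquad F(z)=\frac{n[1-e^{-V-zU^2/2}]}{\kappa}.
\end{equation}

We need the joint law of $U$ and $V$. Consider
\[P(q,u)=\frac{q^{2\nu}e^{-q\coth u}}{\Gamma(2\nu)(\sinh u)^{1+2\nu}} .\]
This is a form of the formula of Pitman and Yor for Bessel bridges,~\cite{rf:23} and we verify directly what we need. Differentiation gives $q\,\partial_uP=(\mathcal L-q^2)P$. Moreover $P\le q^{2\nu}u^{-1-2\nu}e^{-q/u}/\Gamma(2\nu)$, which is a probability density in $u$. Hence $h_\lambda(q)=\int_0^\infty e^{-\lambda u}P\,du$ is bounded for $\lambda\ge0$ and solves $\mathcal Lh_\lambda=(q^2+\lambda q)h_\lambda$. The substitution $u=qv$ shows that $h_\lambda(q)\to1$ as $q\to0$. The Feynman--Kac formula gives $h_\lambda(q)=\langle e^{-V-\lambda U}\rangle_q$. Thus $P(q,u)$ is the density of $U$ under the weight $e^{-V}$.

Equation~\eqref{eps} holds for $1-e^{-V-zU^2/2}$ by monotone convergence. We split this functional into $1-e^{-V}$ and $e^{-V}(1-e^{-zU^2/2})$. With Eq.~\eqref{kappa} and the duplication formula for $\Gamma$, we obtain
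\begin{equation}\label{F}
F(z)=1+k_\nu\int_0^\infty\frac{1-e^{-zu^2/2}}{(\sinh u)^{1+2\nu}}du,\qquad k_\nu=\frac{2\nu\sqrt\pi}{\Gamma(1-\nu)\Gamma(\nu+\frac12)} .
\end{equation}

Equation~\eqref{logtau} can now be inverted. For $z>0$ we rotate the contour in Eq.~\eqref{F} to the ray $\arg u=-\pi/4$, continuing the power of $\sinh u$ from the positive axis. On this ray ${\rm Re}(zu^2)\ge0$ whenever ${\rm Im}\,z\ge0$. The rotated integral is therefore analytic in the upper half-plane and continuously differentiable up to the real axis. By analytic continuation from $z>0$, in the upper half-plane it equals both $\exp\{\nu\langle\ln(1+z\tau)\rangle\}$ and $\langle(1+z\Theta)^\nu\rangle_*$, where $\Theta=U^2/(2V)$.

For $\theta>0$, the second expression has the boundary value
\[F(-1/\theta)=\langle(1-\Theta/\theta)_+^\nu\rangle_*+e^{i\pi\nu}\langle(\Theta/\theta-1)_+^\nu\rangle_* ,\]
where the subscript $+$ denotes the positive part. This can vanish only if $\Theta=\theta$ almost surely. In that case $F(z)=(1+z\theta)^\nu$ would not be differentiable at $-1/\theta$, so $F(-1/\theta)\ne0$. An atom of $\tau$ at $\theta$ would force $\langle\ln|1+z\tau|\rangle\to-\infty$ as $z\to-1/\theta$, so $\tau$ has no atoms. In the same limit, $\langle\arg(1+z\tau)\rangle$ tends to $\pi\,{\rm Prob}(\tau>\theta)$. Restoring $D$, we arrive at the distribution of the Einstein ratio,
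\begin{equation}\label{law}
{\rm Prob}(D\tau>\theta)=\frac1{\pi\nu}\arg\Big\{1+k_\nu\int_0^{e^{-i\pi/4}\infty}\frac{1-e^{u^2/(2\theta)}}{(\sinh u)^{1+2\nu}}du\Big\},
\end{equation}
with the argument in $[0,\pi\nu]$. Its mean follows from Eq.~\eqref{spec} at $\omega=0$:
\begin{equation}\label{meantau}
\langle\tau\rangle=\frac1{2\gamma}\Big\{\frac{\pi^2}2-\psi'\Big(\frac12+\frac\gamma{2D}\Big)\Big\}.
\end{equation}
This joins $\chi(0)$ continuously at $D=\gamma/2$ and is finite for all larger $D$. At $D=\gamma$, where the mobility diverges, it equals $\pi^2/(6\gamma)$. As a check, differentiating Eqs.~\eqref{logtau} and \eqref{F} at $z=0$ for $\nu=1/2$ gives $D\langle\tau\rangle=\int_0^\infty u^2(\sinh u)^{-2}du=\pi^2/6$, in agreement with the independent spectral calculation.

\section{Summary}
We have extended the fluctuation-dissipation relation of the multiplicative Langevin model to all noise strengths, for the correlation measured on one trajectory. Throughout, the length of the record tends to infinity before the lag does. The ordinary relation holds exactly for $D\le\gamma/2$, including the endpoint where the variance is already infinite. For larger $D$ the correlation stays random, and its typical and mean values are tied to the response by Eqs.~\eqref{main} and \eqref{fdr2}. The decay rate freezes at $\gamma/2$, the amplitude has the law \eqref{amp}, and the Einstein ratio has the distribution \eqref{law}. The factor $A(t)$ is given by Eq.~\eqref{A} and has optimal bounds, although we have no closed form for it at intermediate lags. The strong-noise laws depend only on $\gamma$ and $D$, and they are shared by all the nonlinear equations \eqref{gen}.

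\end{document}
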